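\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbf K}
\newcommand{\U}{\mathsf U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\title[Periodic mutations and the Gaiotto--Kim trace]{Periodic cluster mutations, fixed points, and the Gaiotto--Kim trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
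A sequence of cluster mutations that restores a quiver defines a unitary operator built from Faddeev's quantum dilogarithm $\varphi_b$. We show that this operator has a trace whenever the tropical transformation has no nonzero fixed point. For a periodic sequence we prove that the trace is given, exactly and for every $b>0$, by a Lefschetz formula with one fixed point. Using Lax matrices, we compute the weights at this point for the $Y$-system of type $(\fg,A_{n-1})$, where $\fg$ is simply laced and $n$ is prime to its Coxeter number $h$. It follows that the trace of the noncompact BPS monodromy of the corresponding Argyres--Douglas theory equals, up to a phase, the entry $S_{00}$ of the modular matrix of the minimal model $W(\fg;h,h+n)$. This is the value predicted by the proposal of Gaiotto and Kim. We also evaluate the traces of the powers of the monodromy prime to $h+n$, and those of irreducible periodic mapping classes in quantum Teichm\"uller theory.
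\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary}

Fock and Goncharov represent cluster mutations by unitary operators made of Faddeev's quantum dilogarithm $\varphi=\varphi_b$~\cite{FG}. Particular sequences of mutations give operators of independent interest. Examples are the Baxter operator of the open $q$-Toda chain~\cite{SS} and its flavored extension by Jeong, Kimura and Lee~\cite{JKL}. Another is the noncompact BPS monodromy of a four-dimensional $\mathcal N=2$ theory \cite{CNV}, \cite[\S3.3]{CSVY}.

Gaiotto and Kim~\cite{GK} proposed that, for an Argyres--Douglas theory, the trace of this monodromy is the ellipsoid partition function of a three-dimensional topological theory whose boundary supports the chiral algebra of the four-dimensional one. For a rational chiral algebra this makes a precise prediction. An oscillatory integral of quantum dilogarithms should have absolute value $|S_{00}|$ for all $b$, where $S$ is the modular matrix and $0$ labels the vacuum. Go, Jia, Kim and Kim~\cite{GJKK} found evidence that powers of the monodromy give Galois conjugate data. See~\cite{CKK} for the series $(A_1,A_{2m})$ and~\cite{KS} for line defects. These works treat particular families, using three-dimensional dualities and sums over Bethe vacua. To our knowledge, neither the existence of the trace nor its value has been established in general.

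In this paper we prove the prediction for all theories $(\fg,A_{n-1})$ with $n$ prime to the Coxeter number. We deduce it from a formula that holds for an arbitrary quiver.

\medskip

A \emph{loop} is a sequence of mutations that restores a quiver up to a relabeling. It determines a cluster transformation $\psi$ of a symplectic vector space $V$ of dimension $d$, and a unitary operator
\[
\K_b=\varphi(x_{\gamma_1})\cdots\varphi(x_{\gamma_L})\,R
\]
on $L^2(\R^{d/2})$. Here the $x_\gamma$ are linear in positions and momenta, and $R$ is metaplectic. See Section~\ref{sec:loops} for the definitions. We call the loop \emph{regular} if the tropicalization of $\psi$ fixes no nonzero point of $V$. A unitary operator on $L^2(\R^{d/2})$ is not of trace class, so we put
\begin{equation}\label{eq:trace}
\Tr\K_b=\int_V\ang{\Omega_z,\K_b\Omega_z}\,dz,
\end{equation}
where the $\Omega_z$ are coherent states. For the BPS monodromy, this agrees with damping every dilogarithm by a cutoff, taking the ordinary trace, and removing the cutoff (Proposition~\ref{prop:exist}).

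\begin{Theorem}[Proposition~\ref{prop:exist} and Theorem~\ref{thm:lef}]\label{thm:intro-lef}
For a regular loop, the integral \eqref{eq:trace} converges absolutely. If the loop is also periodic, then $\psi$ has exactly one fixed point $z_*\in V$, and for every $b>0$
\[
\Tr\K_b=\pm\, i^{d/2}\,
\frac{e^{\pi i\nu(b^2+b^{-2})/12}}{\sqrt{\det\bigl(1-d\psi(z_*)\bigr)}} .
\]
The sign does not depend on $b$. The rational number $\nu$ is the average number of mutations with negative tropical sign in one passage through the loop.
\end{Theorem}

Thus the leading term of the stationary phase expansion is exact, apart from an elementary phase.

Now let $\fg$ be a simple Lie algebra of type $ADE$, with rank $r$, root system $\Delta$ and Coxeter number $h$. Let $n\ge2$ be prime to $h$, and set
\[
N=h+n,\qquad \zeta=e^{2\pi i/N}.
\]
The square product of the Dynkin diagrams of $\fg$ and $A_{n-1}$ carries the bipartite loop $\tau$ of Zamolodchikov's $Y$-system, for which $d=r(n-1)$.

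\begin{Theorem}[Proposition~\ref{prop:pairs} and Theorem~\ref{thm:exp}]\label{thm:intro-exp}
The loop $\tau$ is regular and periodic. At its fixed point,
\[
\det\bigl(x-d\psi(z_*)\bigr)
=\Bigl(\frac{x^N-1}{x-1}\Bigr)^{r}\prod_{\alpha\in\Delta}\bigl(x-\zeta^{\hgt\alpha}\bigr)^{-1}.
\]
\end{Theorem}

This is Mizuno's conjecture on the exponents of $Y$-systems~\cite{Miz}, for simply laced types and levels prime to $h$. Mizuno proved his formula for $A_1$ at any level and for $A_r$ at level two.

The operator of the loop $\tau^h$ is the BPS monodromy $\Phi_b$. It has one dilogarithm for each of the $hr(n-1)$ particles and antiparticles, and no metaplectic factor.

\begin{Theorem}[Theorem~\ref{thm:mon} and Section~\ref{sec:AD}]\label{thm:intro-GK}
Let $c$ be the central charge of $W(\fg;h,N)$. For every $b>0$ and every $k\ge1$ prime to $N$,
\[
\Tr\Phi_b^{\,k}=\pm\, i^{d/2}\,e^{-\pi i k(c+d)(b^2+b^{-2})/12}\;
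N^{-r/2}\prod_{\alpha>0}2\sin\frac{\pi kh\hgt\alpha}{N}.
\]
In particular $|\Tr\Phi_b|=|S_{00}|$, and $|\Tr\Phi_b^{\,k}|^2$ is the image of $|S_{00}|^2$ under $\zeta\mapsto\zeta^k$.
\end{Theorem}

We do not determine the overall sign, and we do not insert line defects. The conjecture of C\'ordova and Shao~\cite{CS} on the $q$-series given by the compact dilogarithm is a different statement, which plays no role here.

\medskip

Our approach uses two ideas that have parallels in the treatment of the $Q$-operator in~\cite{JKL}. The first is to divide the ordered product of dilogarithms by the same product at a neighboring value of a parameter, which produces Hamiltonians. We do this infinitesimally, with $b$ in place of the spectral parameter. Periodicity forces the average of the Hamiltonian $\K_b^{-1}\partial_b\K_b$ to be a scalar. Hence $|\Tr\K_b|$ is constant, and it can be computed as $b\to0$. The second idea is to write the functions generated by mutations as matrix elements of a product of local Lax matrices. This leads to Theorem~\ref{thm:intro-exp}.

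Several other ingredients have precedents. The coherent state estimates are of the kind developed in~\cite{CGNR}. Twisted traces localize at fixed points in formal deformation quantization~\cite{Fed}. Modular data of Argyres--Douglas theories were related to fixed point weights on physical grounds in~\cite{DGNPY}. Proposition~\ref{prop:central} is a matrix form of the geometric proof of periodicity by Shen and Weng~\cite{SW}.

\subsection*{Organization of the paper}
Section~\ref{sec:loops} defines loops and their operators. Section~\ref{sec:trace} constructs the trace and proves the fixed point formula. Section~\ref{sec:Y} applies it to $Y$-systems. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:AD} makes the comparison with minimal models. Appendix~\ref{app:special} gives the estimates on $\varphi$, and Appendix~\ref{app:proofs} contains four deferred proofs.

\section{Loops of quantum cluster mutations}\label{sec:loops}

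Let $\Gamma$ be a lattice with a basis $\{e_i\}$ and an integral skew form $(\cdot,\cdot)$. The quiver is encoded by $\varepsilon_{ij}=(e_i,e_j)$. For $\gamma\in\Gamma_\R$ put $\gamma^\sharp=(\cdot,\gamma)\in\Gamma_\R^*$. These covectors form a subspace $V\subset\Gamma_\R^*$, on which the skew form induces a symplectic form. We assume $d=\dim V>0$.

The Schr\"odinger representation on $L^2(\R^{d/2})$ gives self-adjoint operators $x_\gamma$, depending linearly on $\gamma^\sharp$, with
\[
[x_\gamma,x_{\gamma'}]=\frac{(\gamma,\gamma')}{2\pi i}.
\]
We write $\cS$ for the Schwartz space. The Weyl operators $W(\gamma^\sharp)=e^{2\pi ix_\gamma}$ satisfy $W(z)^{-1}x_\gamma W(z)=x_\gamma+z(\gamma)$ for $z\in V$. The Gaussians $e^{\pi iax_\gamma^2}$, with $a\in\R$ and $\gamma\in\Gamma_\R$, generate the metaplectic double cover of $\mathrm{Sp}(V)$.

Put $[a]_+=\max(a,0)$ and
\[
F(y)=-\mathrm{Li}_2(-e^y),\qquad F'(y)=\log(1+e^y).
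\]
The mutation at $k$ with sign $s=\pm$ changes the basis by
\begin{equation}\label{eq:basis}
e_k'=-e_k,\qquad e_j'=e_j+[s\varepsilon_{jk}]_+e_k\quad(j\ne k).
\end{equation}
The new quiver does not depend on $s$. The logarithmic cluster coordinates change by
\begin{equation}\label{eq:ymut}
y_k'=-y_k,\qquad y_j'=y_j+[\varepsilon_{jk}]_+y_k-\varepsilon_{jk}F'(y_k)\quad(j\neq k).
\end{equation}

\begin{Definition}
A \emph{loop} is a sequence of $L$ mutations, followed by a relabeling of the vertices, that restores the matrix $\varepsilon$. Perform it with all signs $+$. Let $\gamma_t$ be the basis vector at which the $t$-th mutation takes place, and let $\sigma$ be the isometry of $\Gamma$ taking the initial basis to the relabeled final one. The \emph{loop operator} is
\[
\K_b=\varphi(x_{\gamma_1})\cdots\varphi(x_{\gamma_L})\,R,
\]
where $R$ is one of the two metaplectic operators with $Rx_\gamma R^{-1}=x_{\sigma\gamma}$.
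\end{Definition}

Give $z\in\Gamma_\R^*$ the coordinates $y_i=z(e_i)$, and let $\psi$ be the composite of the maps \eqref{eq:ymut} and the relabeling. Introduce the shears
\[
\chi_\gamma(z)=z+F'(z(\gamma))\,\gamma^\sharp .
\]
Formula \eqref{eq:ymut} says that $y_j'$ is the value of $\chi_{e_k}^{-1}(z)$ on $e'_j$, for $s=+$. Therefore
\begin{equation}\label{eq:chi}
\chi:=\psi^{-1}=\chi_{\gamma_1}\circ\cdots\circ\chi_{\gamma_L}\circ(\sigma^*)^{-1}.
\end{equation}
In particular $\psi$ restricts to a bi-Lipschitz symplectomorphism of $V$. Replacing $F'(y)$ by $[y]_+$ defines the tropicalization $\psi^{\rm tr}$. It is positively homogeneous, and $\psi-\psi^{\rm tr}$ is bounded.

\begin{Definition}
A loop is \emph{regular} if $\psi^{\rm tr}$ has no nonzero fixed point in $V$. It is \emph{periodic}, with period $N$, if $\psi^N$ is the identity of $\Gamma_\R^*$.
\end{Definition}

Run through a periodic loop $N$ times, now choosing the signs as follows. If $c_t$ is the basis vector at which the $t$-th mutation takes place, choose $s_t$ so that $s_tc_t$ is a nonnegative combination of the initial basis. Sign coherence makes this possible, and the $s_t$ are the \emph{tropical signs}. The relabeled final basis is then the initial one, and
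\begin{equation}\label{eq:KN}
\varphi(s_1x_{c_1})^{s_1}\cdots\varphi(s_{NL}x_{c_{NL}})^{s_{NL}}=1 .
\end{equation}
This is the quantum dilogarithm identity of Kashaev and Nakanishi \cite[\S4]{KN}; see also~\cite{FG}. Their representation is a direct integral of multiples of Schr\"odinger representations over the values of the central generators. The left side is strongly continuous in these values, so the identity holds in our representation as well.

Let $N_-$ be the number of negative $s_t$, and put $\nu=N_-/N$.

\begin{Proposition}\label{prop:scalar}
For a loop of period $N$ we have $\K_b^N=\pm e^{\pi iN_-(b^2+b^{-2})/12}$, with a sign independent of $b$.
\end{Proposition}

\begin{proof}
The operator $\K_b^N$ is the loop operator of the repeated loop. Go through it from left to right. At each step with negative tropical sign, use \eqref{eq:reflection} to write
\[
\varphi(x_c)=e^{\pi i(b^2+b^{-2})/12}\,\varphi(-x_c)^{-1}e^{\pi ix_c^2},
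\]
and move the Gaussian to the right of the remaining dilogarithms. Conjugation by this Gaussian sends $x_\gamma$ to $x_\gamma-(\gamma,c)x_c$, so it turns the basis \eqref{eq:basis} with sign $+$ into the basis with sign $-$. At the end we have the stated exponential, times the left side of \eqref{eq:KN}, times a metaplectic operator independent of $b$. The latter commutes with every $x_{e_i}$, so it is $\pm1$.
\end{proof}

\section{Trace of the loop operator}\label{sec:trace}

\subsection{Coherent states}
Let $\Omega$ be the normalized ground state of the harmonic oscillator, and put $\Omega_z=W(z)\Omega$. With the Liouville measure on $V$ we have
\begin{equation}\label{eq:resolution}
f=\int_V\ang{\Omega_z,f}\,\Omega_z\,dz,
\end{equation}
and the integral converges in $\cS$ when $f\in\cS$. We write $\ang z=1+|z|$.

\begin{Definition}
Let $\kappa\colon V\to V$ be Lipschitz. A continuous operator $T\colon\cS\to\cS$ is \emph{carried by $\kappa$}, with order $k\ge0$, if for every $M$
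\[
|\ang{\Omega_w,T\Omega_z}|\le C_M\ang z^k\ang{w-\kappa(z)}^{-M}.
\]
We call $\kappa$ \emph{displacing} if $|\kappa(z)-z|\ge\delta|z|-C$ for some $\delta,C>0$.
\end{Definition}

Both properties persist if $\kappa$ is changed by a bounded amount. If $T$ is carried by a displacing map, then $\Tr T=\int\ang{\Omega_z,T\Omega_z}dz$ converges absolutely. For an operator of trace class this integral is the ordinary trace.

\begin{Lemma}\label{lem:one}
Let $f$ be a smooth real function whose derivatives of order at least two are bounded. Let $a$ be a smooth function which, together with all its derivatives, is $O(\ang x^k)$ for a fixed $k\in\R$. Put $\kappa(z)=z+f'(z(\gamma))\gamma^\sharp$. Then
\[
\bigl|\ang{\Omega_w,\,a(x_\gamma)e^{2\pi if(x_\gamma)}\Omega_z}\bigr|
\le C_M\ang{z(\gamma)}^k\ang{w-\kappa(z)}^{-M}.
\]
The constants depend on $f$ and $a$ only through the assumed bounds.
\end{Lemma}

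\begin{Lemma}\label{lem:comp}
Let $T_1,T_2$ be carried by $\kappa_1,\kappa_2$, with orders $k_1,k_2$.
\begin{enumerate}
\item $T_1T_2$ is carried by $\kappa_1\circ\kappa_2$, with order $k_1+k_2$. The constants depend only on those of $T_1,T_2$, on the Lipschitz constants and, if $k_1>0$, on $|\kappa_2(0)|$.
\item If $\kappa_1\circ\kappa_2$ is displacing, then $\Tr T_1T_2=\Tr T_2T_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
See Appendices~\ref{pf:one} and~\ref{pf:comp} for the two lemmas.
\end{proof}

It follows that a metaplectic operator, being a product of Gaussians, is carried by its linear symplectic map. For $R$ this map is $(\sigma^*)^{-1}$.

Write $\varphi_b=e^{2\pi if_b}$. By Lemma~\ref{lem:fb}, the derivatives of $f_b$ of order at least two are bounded uniformly for $b$ in any interval $(0,B]$. So is the difference $f_b'(x)-F'(2\pi bx)/2\pi b$. The two lemmas and \eqref{eq:chi} now give
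\begin{equation}\label{eq:uniform}
|\ang{\Omega_w,\K_b\Omega_z}|\le C_M\ang{w-\chi_b(z)}^{-M},
\qquad \chi_b(z)=\frac{\chi(2\pi bz)}{2\pi b}.
\end{equation}
The constants are uniform for $b\in(0,B]$, since rescaling does not change Lipschitz constants. In the same way, $\K_b^j$ is carried by $\chi_b^j$ for all $j\in\Z$.

\begin{Proposition}\label{prop:exist}
For a regular loop, \eqref{eq:trace} converges absolutely. Suppose also that the $\gamma_t^\sharp$ span $V$, and let $\vartheta$ be a Schwartz function with $\vartheta(0)=1$. Define $\K_{b,\epsilon}$ by replacing $\varphi(x)$ with $\vartheta(\epsilon x)\varphi(x)$ in every factor. Then $\K_{b,\epsilon}$ is of trace class for $\epsilon>0$, and
\[
\Tr\K_b=\lim_{\epsilon\to0}\Tr\K_{b,\epsilon}.
\]
\end{Proposition}

\begin{proof}
Regularity and homogeneity give $|\psi^{\rm tr}(z)-z|\ge\delta|z|$. Hence $\psi$, $\chi$ and $\chi_b$ are displacing, and convergence follows from \eqref{eq:uniform}.

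For fixed $\epsilon$ the function $\vartheta(\epsilon x)\varphi(x)$ is Schwartz, so Lemma~\ref{lem:one} applies to it with $f=0$ and any negative $k$. Insert \eqref{eq:resolution} between the factors. The matrix elements of $\K_{b,\epsilon}R^{-1}$ then decay rapidly in $w-z$ and in each $z(\gamma_t)$, hence in $(w,z)$. Their $L^1$ norm bounds the trace norm, so $\K_{b,\epsilon}$ is of trace class.

For $\epsilon\le1$ the derivatives of $\vartheta(\epsilon x)$ are bounded uniformly in $\epsilon$. Thus \eqref{eq:uniform} holds for $\K_{b,\epsilon}$ uniformly in $\epsilon$. Since $\K_{b,\epsilon}\to\K_b$ strongly, dominated convergence gives the limit.
\end{proof}

\subsection{The fixed point}
For the rest of this section the loop is regular and has period $N$.

\begin{Proposition}\label{prop:fixed}
The map $\psi$ has exactly one fixed point $z_*$ in $V$. We have $\det(1-d\psi(z_*))>0$, and there is $\delta>0$ such that
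\begin{equation}\label{eq:coercive}
|\chi(z)-z|\ge\delta|z-z_*|\qquad(z\in V).
\end{equation}
\end{Proposition}

\begin{proof}
The fixed set of a symplectomorphism of finite order is a union of symplectic submanifolds. Here it is compact, because $\psi$ is displacing. The symplectic form of $V$ is exact, so by Stokes' theorem the fixed set is finite. An action of a finite group is locally linear, so $d\psi$ has no eigenvalue $1$ at a fixed point. Its eigenvalues are roots of unity, and therefore $\det(1-d\psi)>0$ there.

Suppose that $z=s\psi^{\rm tr}(z)$ with $z\ne0$ and $0\le s\le1$. Iterating gives $z=s^Nz$, so $s=1$, which regularity excludes. Hence $z-s\psi(z)$ is a proper homotopy, and $z\mapsto z-\psi(z)$ has degree one. Every zero contributes $+1$ to the degree, so there is exactly one.

The bound \eqref{eq:coercive} holds near $z_*$ by nondegeneracy and near infinity because $\chi$ is displacing. On the remaining compact set, $\chi(z)-z$ does not vanish.
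\end{proof}

\subsection{Dependence on $b$}

\begin{Proposition}\label{prop:rigid}
The quantity $e^{-\pi i\nu(b^2+b^{-2})/12}\Tr\K_b$ is independent of $b$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:fb}, each factor of $\K_b$ is differentiable in $b$ as an operator on $\cS$. The derivative $\partial_b\K_b$ is a sum of $L$ products, in each of which one factor is multiplied by $2\pi i\,\partial_bf_b(x_{\gamma_t})$. By Lemmas~\ref{lem:one} and~\ref{lem:comp} it is carried by $\chi_b$ with order $3$, locally uniformly in $b$. We may therefore differentiate under the integral sign:
\[
\partial_b\Tr\K_b=\Tr(\K_bH),\qquad H=\K_b^{-1}\partial_b\K_b .
\]
The Hamiltonian $H$ is carried by the identity map.

Let $\lambda(b)$ be the scalar $\K_b^N$ of Proposition~\ref{prop:scalar}. Differentiating this power gives
\[
\sum_{j=0}^{N-1}\K_b^{-j}H\K_b^{j}=\frac{\lambda'}{\lambda}.
\]
Multiply by $\K_b$ and take the trace. By Lemma~\ref{lem:comp}(2), applied to $\K_b^{1-j}H$ and $\K_b^j$, every term on the left contributes $\Tr(\K_bH)$. Hence $N\partial_b\Tr\K_b=(\lambda'/\lambda)\Tr\K_b$, which integrates to the statement.
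\end{proof}

\begin{Proposition}\label{prop:limit}
There is a real number $A$ such that
\[
\lim_{b\to0}e^{-iA/b^2}\Tr\K_b=\pm\,i^{d/2}\det\bigl(1-d\psi(z_*)\bigr)^{-1/2}.
\]
\end{Proposition}

\begin{proof}
Put $\beta=2\pi b$ and $\widetilde\K_b=W(z_*/\beta)^{-1}\K_bW(z_*/\beta)$. Translating the integration variable shows that $\Tr\widetilde\K_b=\Tr\K_b$. By \eqref{eq:uniform} and \eqref{eq:coercive}, for $b\le1$ we have
\begin{equation}\label{eq:dominate}
|\ang{\Omega_z,\widetilde\K_b\Omega_z}|
\le C_M\Bigl\langle\frac{\chi(z_*+\beta z)-z_*-\beta z}{\beta}\Bigr\rangle^{-M}
\le C_M\ang{\delta z}^{-M}.
\end{equation}

Let $z_0=z_*$ and $z_t=\chi_{\gamma_t}^{-1}(z_{t-1})$, and put $y_t=z_t(\gamma_t)$. Then $z_{t-1}-z_t=F'(y_t)\gamma_t^\sharp$ and $z_L=(\sigma^*)^{-1}z_*$. Consequently
\[
\widetilde\K_b=\prod_{t=1}^L\Bigl[W(z_{t-1}/\beta)^{-1}\varphi(x_{\gamma_t})W(z_t/\beta)\Bigr]\,R .
\]
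By the Weyl relations, the $t$-th bracket is a phase $e^{iA_t/b^2}$, with $A_t$ independent of $b$, times the function
\[
\exp2\pi i\bigl(f_b(x+y_t/\beta)-\beta^{-2}F(y_t)-\beta^{-1}F'(y_t)x\bigr)
\]
of $x=x_{\gamma_t}$. This function has modulus one. By \eqref{eq:taylor} it converges pointwise to $e^{\pi iF''(y_t)x^2}$. With $A=\sum A_t$, the operator $e^{-iA/b^2}\widetilde\K_b$ thus converges strongly to
\[
\K_0=\prod_{t=1}^Le^{\pi iF''(y_t)x_{\gamma_t}^2}\,R .
\]
This is a metaplectic operator lying over $d\chi(z_*)$. By \eqref{eq:dominate}, the required limit is $\Tr\K_0$.

The map $d\chi(z_*)$ has finite order and no eigenvalue $1$. It is therefore conjugate in $\mathrm{Sp}(V)$ to a product of plane rotations through angles $\theta_j\notin2\pi\Z$. By Lemma~\ref{lem:comp}(2) we may replace $\K_0$ by $\pm\prod_je^{i\theta_j(\mathsf n_j+1/2)}$, where the $\mathsf n_j$ are number operators. For one degree of freedom,
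\[
\Tr e^{i\theta(\mathsf n+1/2)}=e^{i\theta/2}\int_{\R^2}e^{-\pi(1-e^{i\theta})|z|^2}dz=\frac{i}{2\sin(\theta/2)}.
\]
Finally, $\det(1-d\psi(z_*))=\prod_j4\sin^2(\theta_j/2)$.
\end{proof}

\begin{Theorem}\label{thm:lef}
For a regular periodic loop and every $b>0$,
\[
\Tr\K_b=\pm\,i^{d/2}\,e^{\pi i\nu(b^2+b^{-2})/12}\det\bigl(1-d\psi(z_*)\bigr)^{-1/2}.
\]
\end{Theorem}

\begin{proof}
Let $C$ be the constant in Proposition~\ref{prop:rigid}. By Proposition~\ref{prop:limit}, the function $Ce^{i(\pi\nu/12-A)/b^2}$ has a nonzero limit as $b\to0$. Hence $A=\pi\nu/12$, and $C$ equals that limit.
\end{proof}

\section{$Y$-systems and Lax matrices}\label{sec:Y}

\subsection{The bipartite loop}
Take two simply laced Dynkin diagrams $\fg,\fg'$, with ranks $r,r'$ and Coxeter numbers $h,h'$, and put $N=h+h'$. The vertices of the square product are the pairs $(a,m)$ of a vertex of $\fg$ and a vertex of $\fg'$. Let $I$ and $I'$ be the adjacency matrices of the two diagrams, acting on the first and the second index. They commute, and their largest eigenvalues are $2\cos(\pi/h)$ and $2\cos(\pi/h')$. Bipartitions of the two diagrams divide the pairs into even and odd ones. The nonzero values of the skew form are given by
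\[
(e_j,e_k)=I_{jk}-I'_{jk}\qquad(j\text{ odd},\ k\text{ even}).
\]

A \emph{step} is the mutation at all vertices of one parity. It reverses all arrows. An even step followed by an odd step is a loop $\tau$. Let $y_k(u)$ be the coordinate at $k$ just before $k$ is mutated in the $u$-th step. Then \eqref{eq:ymut} becomes the $Y$-system
\begin{equation}\label{eq:Y}
y(u-1)+y(u+1)=I'F'(y(u))-IF'(-y(u)),
\end{equation}
where $F'$ is applied to each component. Points of $\Gamma_\R^*$ correspond to real solutions, and $\psi$ is the shift $u\mapsto u+2$. Keller's periodicity theorem~\cite{Kel} states that $\psi^N=1$.

With sign $+$, a step acts on the basis by $e_k\mapsto-e_k$ at the mutated vertices and $e_j\mapsto e_j+\sum_kI_{jk}e_k$ at the others. In each of the $r'$ copies of the root lattice of $\fg$, this is the product of the simple reflections of one color. Recall that $h$ alternating products of this kind form a reduced expression for the longest element $w_0$. Hence the first $h$ steps take place at the positive roots of all copies, each occurring once, and they negate the basis up to a diagram automorphism.

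If we keep the sign $+$, the next $h$ steps take place at the negatives of the same roots, in the same order, and they restore the basis. Thus $\tau^h$ has $\sigma=1$.

\begin{Definition}\label{def:mon}
The \emph{monodromy} $\Phi_b=\prod_{t=1}^{hrr'}\varphi(x_{\gamma_t})$ is the operator of the loop $\tau^h$, with $R=1$.
\end{Definition}

The tropical signs behave differently. They are positive for the first $h$ steps. With sign $-$ a step acts by reflections of $\fg'$, so the next $h'$ steps take place at the negative roots of the $r$ copies of $\fg'$. After that the pattern repeats (compare~\cite{Nak}). In $2N$ steps there are $h'rr'$ negative signs, and so
\begin{equation}\label{eq:nu}
\nu(\tau^j)=jh'rr'/N .
\end{equation}

\begin{Lemma}\label{lem:inv}
Let $P$ be a diagonal matrix with entries in $[0,1]$, and let $\lambda\ge2\cos(\pi/N)$. Then $\lambda-I'P-I(1-P)$ is invertible.
\end{Lemma}

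\begin{proof}
The matrices $\lambda-I$ and $\lambda-I'$ are positive definite and commute. Hence $B=(\lambda-I)^{-1}(\lambda-I')$ is positive definite. A real vector $v$ in the kernel satisfies $(1-P)v=-BPv$, so
\[
0\le Pv\cdot(1-P)v=-Pv\cdot BPv .
\]
Therefore $Pv=0$, and then $v=0$.
\end{proof}

\begin{Proposition}\label{prop:pairs}
For every pair $(\fg,\fg')$ and every $j\ge1$ prime to $N$, the loop $\tau^j$ is regular and periodic. At the fixed point $z_*$ of $\tau$, neither $1$ nor $\zeta=e^{2\pi i/N}$ is an eigenvalue of $d\psi$.
\end{Proposition}

\begin{proof}
The maps $\psi^j$ and $\psi$ generate the same cyclic group, so it is enough to prove regularity for $j=1$. A tropical fixed point is a vector $y$ with $2y=I'[y]_+-I[-y]_+$. This reads $2y=I'Py+I(1-P)y$, where $P$ is the projection to the coordinates at which $y$ is positive. By Lemma~\ref{lem:inv}, $y=0$.

The point $z_*$ is a solution $y$ of \eqref{eq:Y} that is independent of $u$. The linearization at this solution is
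\[
\dot y(u-1)+\dot y(u+1)=\bigl(I'P+I(1-P)\bigr)\dot y(u),\qquad P=\operatorname{diag}F''(y).
\]
Suppose that $\dot y(u+2)=e^{2i\theta}\dot y(u)$. Then $v_k=e^{-i\theta u}\dot y_k(u)$ does not depend on $u$, and $v$ is annihilated by $2\cos\theta-I'P-I(1-P)$. For $\theta=0$ and $\theta=\pi/N$, Lemma~\ref{lem:inv} gives $v=0$.
\end{proof}

Theorem~\ref{thm:lef} therefore applies to all these loops. It remains to find the eigenvalues.

\subsection{Lax matrices}
From now on $\fg'=A_{n-1}$, so that $h'=n$, and $\gcd(h,n)=1$. The matrices $I$ and $I'$ then have no common eigenvalue. Hence $I'-I$ is invertible, $V=\Gamma_\R^*$, and $d=r(n-1)$. The substitution $y(u)=(I'-I)\log T(u)$ identifies the solutions of \eqref{eq:Y} with the positive solutions of the $T$-system
\begin{equation}\label{eq:T}
T_{a,m}(u-1)T_{a,m}(u+1)=T_{a,m-1}(u)T_{a,m+1}(u)+\prod_{a'\sim a}T_{a',m}(u).
\end{equation}
Here $1\le m\le n-1$ and $T_{a,0}=T_{a,n}=1$. Indeed, \eqref{eq:T} reads
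\[
\log T(u-1)+\log T(u+1)=I\log T(u)+F'(y(u)),
\]
and applying $I'-I$ gives \eqref{eq:Y}. Denote the two color classes of $\fg$ by $J_u$, $u\in\Z/2$, in such a way that $T_{a,m}(u)$ is defined for $a\in J_{u+m-1}$.

Let $G$ be the simply connected complex group of $\fg$. Let $\U^\pm$ be its standard maximal unipotent subgroups, $\iota_a\colon SL_2\to G$ the simple root homomorphisms, and $E_a$ the raising generators. Put $\bar s_a=\iota_a\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The product of the $\bar s_a$ along any reduced word for $w_0$ is the same element $\bar w_0$, and $\bar w_0^2$ is central. Let $\Delta_a(g)$ be the diagonal matrix element of $g$ at the highest vector of the $a$-th fundamental representation.

Given a positive solution of \eqref{eq:T}, put $t_a(u)=T_{a,1}(u)$ and define
\[
L(u)=\prod_{a\in J_u}\iota_a\begin{pmatrix}t_a(u)&-1\\1&0\end{pmatrix},
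\qquad g_0=1,\quad g_u=g_{u-1}L(u)\quad(u\in\Z).
\]
The factors of $L(u)$ commute, and each equals $\exp(t_a(u)E_a)\bar s_a$. Any $h$ consecutive color classes form a reduced word for $w_0$. Hence, as a function of its parameters $t_a(u+1),\dots,t_a(u+h)$, the product
\begin{equation}\label{eq:cell}
g_u^{-1}g_{u+h}=L(u+1)\cdots L(u+h)\in\U^+\bar w_0
\end{equation}
is an isomorphism from an affine space onto $\U^+\bar w_0$.

\begin{Lemma}\label{lem:minors}
For $a\in J_{u+m-1}$ we have
\[
\Delta_a\bigl(L(u-m+1)\cdots L(u+m-1)\bigr)=
\begin{cases}T_{a,m}(u)&\text{if }1\le m\le n,\\0&\text{if }m=n+1.\end{cases}
\]
\end{Lemma}

\begin{Proposition}\label{prop:central}
For every positive solution and every $u$, we have $g_{u+2N}=\bar w_0^2\,g_u$.
\end{Proposition}

\begin{proof}
See Appendices~\ref{pf:minors} and~\ref{pf:central} for the two statements.
\end{proof}

\begin{Theorem}\label{thm:exp}
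For $j$ prime to $N$,
\[
\det\bigl(x-d\psi(z_*)^j\bigr)=\Bigl(\frac{x^N-1}{x-1}\Bigr)^r\prod_{\alpha\in\Delta}\bigl(x-\zeta^{j\hgt\alpha}\bigr)^{-1}.
\]
\end{Theorem}

\begin{proof}
We work at the constant solution and put $g=g_2$. Then $g_{u+2}=gg_u$ and $\Ad(g)^N=1$. Let $\mathcal T$ be the complexified tangent space at $z_*$. Let $\mathcal P$ be the space of all $2N$-periodic complex variations $\dot t_a(u)$, $a\in J_u$. Under the shift by $2$, the space $\mathcal P$ is a sum of $r$ regular representations of $\Z/N$. By Lemma~\ref{lem:minors}, $\mathcal T$ embeds in $\mathcal P$.

\smallskip\noindent\emph{Step 1: an exact sequence.}
The variation $\dot g_{2N}g_{2N}^{-1}$ is the map
\[
D\colon\mathcal P\to\fg,\qquad
D(\dot t)=\sum_{u\bmod 2N}\ \sum_{a\in J_u}\dot t_a(u)\Ad(g_{u-1})E_a .
\]
It intertwines the shift with $\Ad(g)^{-1}$, and it vanishes on $\mathcal T$ by Proposition~\ref{prop:central}.

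We claim that $D$ is onto. By \eqref{eq:cell}, its image contains $\Ad(g_u)\mathfrak n^+$ for every $u$. Let $\xi$ be orthogonal to the image under the Killing form, and put $\xi_u=\Ad(g_u)^{-1}\xi$. Then $\xi_u\in\mathfrak b^+$ for all $u$. Applying \eqref{eq:cell} to $\xi_{u-h}$ shows that also $\xi_u\in\mathfrak b^-$. Thus every $\xi_u$ lies in the Cartan subalgebra. Since $t_a(u)\ne0$, the relation $\xi_u=\Ad(L(u))^{-1}\xi_{u-1}$ forces $\alpha_a(\xi_{u-1})=0$ for $a\in J_u$, and then $\xi_u=\xi_{u-1}$. Using two consecutive values of $u$ gives $\xi=0$.

Since $\dim\mathcal P-\dim\fg=rN-r(h+1)=d$, we obtain an exact sequence of representations of $\Z/N$,
\begin{equation}\label{eq:exact}
0\longrightarrow\mathcal T\longrightarrow\C[\Z/N]^{\oplus r}\longrightarrow\fg\longrightarrow0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the conjugacy class of $g$.}
The spectrum of $\Ad(g)$ is invariant under inversion. By \eqref{eq:exact} and Proposition~\ref{prop:pairs}, both $1$ and $\zeta$ occur in it with multiplicity exactly $r$.

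In the adjoint group, $g$ is conjugate to $\exp(2\pi i\mu/N)$ for a coweight $\mu$ whose Kac coordinates
\[
k_a=\alpha_a(\mu)\quad(1\le a\le r),\qquad k_0=N-\alpha_{\max}(\mu)
\]
are nonnegative integers \cite[\S8.6]{Kac}. They satisfy $\sum_{a=0}^r\ell_ak_a=N$, where the marks $\ell_a$ of the affine diagram have sum $h$.

As $1$ has multiplicity $r$, all $k_a$ are positive. A root $\alpha$ then satisfies $\alpha(\mu)\equiv1\bmod N$ exactly when $\alpha=\alpha_a$ with $k_a=1$, or $\alpha=-\alpha_{\max}$ with $k_0=1$. As $\zeta$ has multiplicity $r$, all but one of the $r+1$ coordinates are equal to $1$. The remaining one satisfies $\ell_a(k_a-1)=n$.

In every simply laced type, each prime that divides a mark also divides $h$. Since $\gcd(h,n)=1$, we get $\ell_a=1$. The fundamental group of the adjoint group permutes the vertices of mark one transitively and preserves the conjugacy class. We may therefore assume $a=0$, and then $\alpha(\mu)=\hgt\alpha$ for all roots.

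The eigenvalues of $\Ad(g)$ are thus the $\zeta^{\hgt\alpha}$, together with $1$ taken $r$ times. The formula follows from \eqref{eq:exact}.
\end{proof}

\begin{Theorem}\label{thm:mon}
For $k\ge1$ prime to $N$ and every $b>0$,
\[
\Tr\Phi_b^{\,k}=\pm\,i^{d/2}\exp\Bigl(\frac{\pi i\,khnd}{12N}(b^2+b^{-2})\Bigr)\,
N^{-r/2}\prod_{\alpha>0}2\sin\frac{\pi kh\hgt\alpha}{N}.
\]
\end{Theorem}

\begin{proof}
The integer $j=kh$ is prime to $N$. Apply Theorem~\ref{thm:lef} to $\tau^j$, with $\nu$ given by \eqref{eq:nu}. The determinant is the value at $x=1$ in Theorem~\ref{thm:exp}.
\end{proof}

The charges in $\Phi_b$ include a basis of $\Gamma$. By Proposition~\ref{prop:exist}, these values are therefore limits of ordinary traces, for any choice of the cutoff $\vartheta$.

\section{Examples}\label{sec:ex}

\subsection{$(A_1,A_{2m})$}
Here $N=2m+3$, and
\[
|\Tr\Phi_b^{\,k}|=\frac2{\sqrt{2m+3}}\Bigl|\sin\frac{2\pi k}{2m+3}\Bigr|.
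\]
For $m=1$ we have $\Phi_b=\varphi(p)\varphi(x)\varphi(-p)\varphi(-x)$, with $[p,x]=1/2\pi i$. Writing out the kernels gives
\[
\lim_{\epsilon\to0^+}\int_{\R^4}e^{-2\pi i(s_1+s_3)(s_2+s_4)}\prod_{t=1}^4\varphi_b(s_t)e^{-\epsilon s_t^2}ds_t
=\pm\,i\,e^{\pi i(b^2+b^{-2})/5}\,\frac{2}{\sqrt5}\sin\frac{2\pi}5 .
\]

\subsection{$(A_2,A_3)$}
This theory has Coulomb branch dimensions $\frac87,\frac97,\frac{12}7$. With $N=7$ we obtain
\[
|\Tr\Phi_b|=\frac87\sin^2\frac{3\pi}7\,\sin\frac{\pi}7
=\Bigl|8\sin\frac{8\pi}7\,\sin\frac{9\pi}7\,\sin\frac{12\pi}7\Bigr|^{-1}\approx0.4713 .
\]

\subsection{Periodic mapping classes}
Let $\Sigma$ be a punctured hyperbolic surface other than the thrice-punctured sphere, and take the quiver of an ideal triangulation. A mapping class $f$ is realized by flips and so defines a loop. In shear coordinates, $V$ is the Teichm\"uller space of complete structures of finite area. Tropically, it is the space of compactly supported measured laminations~\cite{FG2}.

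Suppose that $f$ has finite order and that $\Sigma/\ang f$ is a sphere with three special points, counting both punctures and cone points. Such an orbifold carries no nonzero measured lamination, so the loop is regular. Its fixed point is the complex structure $X$ for which $f$ is holomorphic. The cotangent space there is the space $Q(X)$ of quadratic differentials with at most simple poles at the punctures. Theorem~\ref{thm:lef} gives
\[
|\Tr\K_b|=\bigl|\det\nolimits_\C\bigl(1-f^*\mid Q(X)\bigr)\bigr|^{-1}\qquad\text{for all }b>0 .
\]
For the monodromy of the trefoil on the punctured torus, the value is $1/\sqrt3$.

\section{Argyres--Douglas theories}\label{sec:AD}

The square product is the BPS quiver of the theory $(\fg,A_{n-1})$. The charges in Definition~\ref{def:mon} are its particles and antiparticles in a finite chamber, listed in the order of their phases~\cite{CNV}. For $n$ prime to $h$, the chiral algebra assigned to this theory is the principal minimal model $W(\fg;h,N)$ \cite{CS,SXY}.

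The minimal model $W(\fg;p,q)$ has
\begin{align*}
c&=r\Bigl(1-h(h+1)\frac{(p-q)^2}{pq}\Bigr),\\
|S_{00}|&=\frac{1}{\sqrt{|Z|\,(pq)^r}}\prod_{\alpha>0}\Bigl|4\sin\frac{\pi p\hgt\alpha}{q}\,\sin\frac{\pi q\hgt\alpha}{p}\Bigr|,
\end{align*}
where $Z$ is the center of $G$. The second formula is the vacuum entry of the modular matrix of~\cite{FKW}, rewritten with the Weyl denominator formula.

Take $(p,q)=(h,N)$. The first formula gives $c+d=-hnd/N$. For the second, we use the identity
\[
\prod_{\alpha\in\Delta}\bigl(1-e^{2\pi i\hgt\alpha/h}\bigr)=|Z|\,h^r,
\]
which says that the affine modular matrix at level zero equals $1$ \cite[\S13.8]{Kac}. Its right side is rational, so it remains true with $e^{2\pi i/h}$ replaced by the Galois conjugate $e^{2\pi iN/h}$. Hence
\[
|S_{00}|^2=N^{-r}\prod_{\alpha\in\Delta}\bigl(1-\zeta^{h\hgt\alpha}\bigr).
\]
By Theorem~\ref{thm:mon}, $|\Tr\Phi_b^{\,k}|^2$ is the same expression with $\zeta^k$ in place of $\zeta$. This completes the proof of Theorem~\ref{thm:intro-GK}.

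\appendix

\section{Special functions}\label{app:special}

For real $x$, Faddeev's quantum dilogarithm is $\varphi_b(x)=e^{2\pi if_b(x)}$, where
\[
2\pi if_b(x)=\frac14\int_{\R+i0}\frac{e^{-2ixt}}{\sinh(bt)\sinh(t/b)}\frac{dt}{t}.
\]
The estimates that we need are easiest to see by writing $f_b$ as an average. Let $\xi,\eta$ be independent random variables with the logistic density $F'''$. They are symmetric, have variance $\pi^2/3$, and satisfy $\E e^{is\xi}=\pi s/\sinh\pi s$.

\begin{Lemma}\label{lem:fb}
With $\beta=2\pi b$, we have
\begin{equation}\label{eq:average}
f_b(x)=\frac12\,\E\Bigl[x-\frac{b\xi+b^{-1}\eta}{2\pi}\Bigr]_+^2=\beta^{-2}\,\E F(\beta x-b^2\xi).
\end{equation}
In particular $f_b$ is real, and it has the following properties.
\begin{enumerate}
\item $|f_b^{(k)}(x)|\le C_kb^{k-2}$ for $k\ge2$, and $|f_b'(x)-\beta^{-1}F'(\beta x)|\le Cb$.
\item $|\partial_b^j\partial_x^kf_b(x)|\le C_{jk}\ang x^{j+2}$, locally uniformly in $b>0$.
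\item For fixed $x$ and $y$, as $b\to0$,
\begin{equation}\label{eq:taylor}
f_b(x+y/\beta)=\beta^{-2}F(y)+\beta^{-1}F'(y)x+\tfrac12F''(y)x^2+o(1).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Differentiating the defining integral gives
\[
f_b'''(x)=\frac1\pi\int_\R\frac{bt}{\sinh(bt)}\,\frac{t/b}{\sinh(t/b)}\,e^{-2ixt}dt .
\]
This is the density of $(b\xi+b^{-1}\eta)/2\pi$. The first two expressions in \eqref{eq:average} therefore have the same third derivative. Both tend to zero at $-\infty$, so they agree. Averaging over $\eta$, with $\frac12\E[y-\eta]_+^2=F(y)$, gives the third expression.

The derivatives $F^{(k)}$ are bounded for $k\ge2$, and $\xi$ has mean zero and finite moments. Now (1) and (2) follow by differentiating \eqref{eq:average}, and (3) follows from Taylor's formula.
\end{proof}

Adding \eqref{eq:average} for $x$ and $-x$ recovers the reflection formula
\begin{equation}\label{eq:reflection}
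\varphi(x)\varphi(-x)=e^{\pi i(b^2+b^{-2})/12}\,e^{\pi ix^2}.
\end{equation}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:one}}\label{pf:one}
Put $s=z(\gamma)$ and $\rho_s(x)=f(x+s)-f(s)-f'(s)x$. Move $W(z)$ to the left and use $e^{2\pi if'(s)x_\gamma}=W(f'(s)\gamma^\sharp)$. Up to a phase, this gives
\[
a(x_\gamma)e^{2\pi if(x_\gamma)}\Omega_z=W(\kappa(z))\,v_s,\qquad
v_s=a(x_\gamma+s)e^{2\pi i\rho_s(x_\gamma)}\Omega .
\]
We have $|\rho_s'(x)|\le C|x|$, and the higher derivatives of $\rho_s$ are bounded, uniformly in $s$. The function $a(x+s)$ and its derivatives are $O(\ang s^k\ang x^{|k|})$.

We may assume $\gamma^\sharp\ne0$. The space $\cS$ does not depend on the polarization, so we may take $x_\gamma$ to be a coordinate. The bounds above then show that the vectors $\ang s^{-k}v_s$ form a bounded subset of $\cS$. For $v$ in a bounded subset of $\cS$, integration by parts gives $|\ang{\Omega_w,v}|\le C_M\ang w^{-M}$. Apply this with $w-\kappa(z)$ in place of $w$. \qed

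\subsection{Proof of Lemma~\ref{lem:comp}}\label{pf:comp}
By \eqref{eq:resolution},
\[
\ang{\Omega_w,T_1T_2\Omega_z}=\int_V\ang{\Omega_w,T_1\Omega_v}\ang{\Omega_v,T_2\Omega_z}\,dv .
\]
The Lipschitz conditions give
\[
\ang{w-\kappa_1\kappa_2(z)}\le C\ang{w-\kappa_1(v)}\ang{v-\kappa_2(z)},\qquad
\ang v\le C'\ang z\ang{v-\kappa_2(z)},
\]
where only $C'$ involves $|\kappa_2(0)|$. Choose the decay exponent for $T_2$ large enough. The integrand is then bounded by a constant times
\[
\ang z^{k_1+k_2}\ang{w-\kappa_1\kappa_2(z)}^{-M}\ang{v-\kappa_2(z)}^{-d-1}.
\]
Integration over $v$ proves (1). If $\kappa_1\circ\kappa_2$ is displacing and $w=z$, this bound is integrable in $(z,v)$ for large $M$. Fubini's theorem gives (2). \qed

\subsection{Proof of Lemma~\ref{lem:minors}}\label{pf:minors}
Denote the left side by $\widetilde T_{a,m}(u)$ for all $m\ge1$, and put $\widetilde T_{a,0}=1$. The function $\Delta_a$ is invariant under left and right multiplication by $\iota_{a'}(SL_2)$ for $a'\ne a$. So an end factor that does not involve $a$ can be dropped, and $\widetilde T_{a,1}=t_a$.

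Let $a\in J_{u+m}$ and $g=L(u-m)\cdots L(u+m)$. In the $a$-th fundamental representation, consider the $2\times2$ block of $g$ on the weights $\omega_a$ and $\omega_a-\alpha_a$. The two end factors of $g$ preserve this plane and the sum of the other weight spaces. They act on the plane by matrices $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$. Hence the block is
\[
\begin{pmatrix}
\widetilde T_{a,m+1}(u)&-\widetilde T_{a,m}(u-1)\\
\widetilde T_{a,m}(u+1)&-\widetilde T_{a,m-1}(u)
\end{pmatrix}.
\]
Its determinant is the diagonal matrix element of $g$ at the highest vector of the exterior square, whose weight is $2\omega_a-\alpha_a=\sum_{a'\sim a}\omega_{a'}$. The determinant therefore equals
\[
\prod_{a'\sim a}\Delta_{a'}(g)=\prod_{a'\sim a}\widetilde T_{a',m}(u).
\]
This is an instance of the identity for generalized minors in~\cite{FZ}.

Thus $\widetilde T$ satisfies \eqref{eq:T} for all $m\ge1$. As $T$ is positive, induction on $m$ gives $\widetilde T_{a,m}=T_{a,m}$ for $m\le n$. For $m=n$ the relation reads $1=T_{a,n-1}\widetilde T_{a,n+1}+1$, so $\widetilde T_{a,n+1}=0$. \qed

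\subsection{Proof of Proposition~\ref{prop:central}}\label{pf:central}
By Lemma~\ref{lem:minors}, every $\Delta_a$ takes the value $T_{a,n}=1$ on $g_u^{-1}g_{u+2n}$. Hence there is a Gauss decomposition
\[
g_u^{-1}g_{u+2n}=n_u^-n_u^+,\qquad n_u^\pm\in\U^\pm .
\]
Put $\hat g_u=g_un_u^-=g_{u+2n}(n_u^+)^{-1}$. Then
\[
\hat L:=\hat g_u^{-1}\hat g_{u+1}=(n_u^-)^{-1}L(u+1)\,n_{u+1}^-=n_u^+L(u+2n+1)(n_{u+1}^+)^{-1}.
\]
The two expressions show that $\hat L$ lies in both of the opposite parabolic subgroups of type $J_{u+1}$, and so in their common Levi subgroup. Projecting the last expression to this subgroup gives $\hat L=\prod_{a\in J_{u+1}}\iota_a(B_a)$, where $B_a\in SL_2$ has lower left entry $1$. The upper left entry of $B_a$ is
\[
\Delta_a(\hat L)=\Delta_a(g_u^{-1}g_{u+2n+1})=0,
\]
by the case $m=n+1$ of Lemma~\ref{lem:minors}. Thus $\iota_a(B_a)\in\bar s_a\exp(\C E_a)$. Multiplying along a reduced word for $w_0$, we obtain $\hat g_u^{-1}\hat g_{u+h}\in\bar w_0\U^+$.

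Combining this with \eqref{eq:cell} and $\U^-\bar w_0=\bar w_0\U^+$ gives
\[
g_{u+2n+h}\U^+=\hat g_{u+h}\U^+=\hat g_u\bar w_0\U^+=g_u\bar w_0\U^+=\bar w_0^2\,g_{u-h}\U^+ .
\]
Hence $g_{u+2N}\U^+=\bar w_0^2g_u\U^+$ for all $u$. The last equality of the display then shows that also $g_{u+2N}\bar w_0\U^+=\bar w_0^2g_u\bar w_0\U^+$. Therefore $\bar w_0^{-2}g_u^{-1}g_{u+2N}$ lies in $\U^+\cap\U^-=\{1\}$. \qed

\end{document}
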